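# A Short Proof of Limit-Computable Convergence to Equilibrium in Unknown Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wyeth, Hutter, Leike and Taylor construct a class of limit-computable strategies with a grain of truth, in which Thompson samplers converge to $\varepsilon$-Nash equilibrium in every computable game. We give a short, self-contained proof of their main theorem without reflective oracles. The class is read off a single table of probabilities that solves a computable list of inequalities. It contains all computable strategies, together with Bayes-optimal and Thompson sampling strategies for every estimable prior. Convergence follows from an elementary estimate on the increments of the posterior. The only substantial outside result used is Brouwer's fixed point theorem. Our players resample once per half-life of the discount function. An example with two environments shows that the single-agent theorem on which earlier proofs rely fails for the longer resampling intervals used there.

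## 1 Introduction

Bayesian players can learn about each other if each one's prior gives positive weight to what the others actually do. What they do depends in turn on their priors. Kalai and Lehrer [KL93] raised the problem of closing this circle with a large class of strategies. The main theorem of Wyeth, Hutter, Leike and Taylor [WHLT25, Thms. 5 and 27], which builds on [LTF16], closes it:

> *Some class of limit-computable strategies contains every computable strategy and its own Thompson samplers, and these samplers approach equilibrium in any computable game without being told which game it is.*

The proof in [WHLT25] has four parts. It obtains typed reflective oracles from the Kakutani–Fan theorem. It makes one limit-computable by a search through partial oracles. It develops sampling, completion and tie-breaking for probabilistic machines that call the oracle. Finally, it imports the asymptotic optimality of Thompson sampling from [LLOH16].

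**Solution overview.** We treat all conditional probabilities of all strategies and games as unknowns. Every requirement on them turns out to have one form: a distribution must be supported on the maximizers of a continuous function of the unknowns. Brouwer's theorem satisfies any finite set of such requirements, and a leftmost-path argument satisfies all of them limit-computably (Section 4). The grain of truth property then comes down to two explicit formulas (Section 5).

For convergence (Section 6), we observe that the posterior eventually stops moving. Two hypotheses that both keep their weight must then agree on the values of each other's optimal strategies, so it does not matter which of them is sampled.

**Contributions.** The proof needs no probabilistic machines, oracle calls, semimeasures or recursion theorem, and it proves the learning theorem that earlier treatments cite. It allows general discounting, imperfect monitoring, and a different prior for each player. Section 7, which the proof does not use, explains why the learning theorem cannot be cited in its published form. The dependencies are as follows.

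$$
\left.\begin{array}{r}
\text{Lemma 6}\to\text{Theorem 7}\to\text{Lemma 8}\to\text{Theorems 9, 10}\\
\text{Lemma 11}\to\text{Theorem 12}
\end{array}\right\}\to\text{Theorem 4}
$$

## 2 Mathematical Preliminaries

**Notation.** Fix the number of players $n$, a finite action set $\mathcal A$ and a finite percept set $\mathcal E$. We write $\Delta S$ for the simplex of distributions on $S$. A *history* at time $t$ is a string $h=a_1e_1\dots a_{t-1}e_{t-1}$, and $h_{<s}$ is its prefix at time $s$. A *joint history* $\mathbf h$ has actions $\mathbf a_s\in\mathcal A^n$ and percepts $\mathbf e_s\in\mathcal E^n$. Player $i$ sees only the component $h^i$.

**Definition 1 (computability).** A real function $f$ on finite objects is *limit-computable* if $f(z)=\lim_N\phi(z,N)$ for a computable rational function $\phi$. It is *estimable* if, in addition, $|f(z)-\phi(z,N)|\le 2^{-N}$ for all $z$ and $N$.

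**Strategies, games and environments.** A *strategy* $\pi$ assigns a distribution $\pi(\cdot|h)\in\Delta\mathcal A$ to each history. A *game* $\sigma$ assigns a distribution $\sigma(\cdot|\mathbf{ha})\in\Delta(\mathcal E^n)$ to each joint history and joint action. Either is *computable* if these probabilities are estimable.

An *environment* $\nu$ gives the probability $\nu(h)$ of the percepts in $h$ when the actions in $h$ are played. Thus $\nu\ge0$, $\nu=1$ on the empty history, and $\sum_e\nu(hae)=\nu(h)$. When $\pi$ acts in $\nu$, the history $h$ has probability $\pi(h)\nu(h)$, where $\pi(h):=\prod_{s<t}\pi(a_s|h_{<s})$.

Each percept $e_t$ determines an estimable reward $r_t\in[0,1]$. A *discount* is a summable sequence $\gamma_t\geq0$. We call it estimable if its tails $\Gamma_t:=\sum_{s\ge t}\gamma_s$ are estimable.

**Definition 2 (value).** For a history $h$ at time $t$, let
$$V^\pi_\nu(h):=\frac1{\Gamma_t}\,\mathbb E^\pi_\nu\Big[\sum_{s\ge t}\gamma_sr_s\Bigm|h\Big]\in[0,1],$$
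where play continues from $h$ according to $\pi$ and $\nu$. Put $V^*_\nu(h):=\sup_\pi V^\pi_\nu(h)$, and let $V^*_\nu(ha)$ be the same supremum with the next action fixed to $a$. All values are $0$ if $\Gamma_t\nu(h)=0$. A strategy $\pi$ is *optimal* for $\nu$ if $V^\pi_\nu=V^*_\nu$ at every history.

The *loss* at step $s$ is $L_s:=\Gamma_s\big(V^*_\nu(h_{<s})-V^*_\nu(h_{<s}a_s)\big)\ge0$. By the Bellman equation, $L_s$ has the same expectation as $\Gamma_sV^*_\nu(h_{<s})-\Gamma_{s+1}V^*_\nu(h_{<s+1})-\gamma_sr_s$. Summing over $s$ gives the standard performance difference identity (cf. [KaL02]): if $\nu(h)>0$, then
$$\Gamma_t\big(V^*_\nu(h)-V^\pi_\nu(h)\big)=\mathbb E^\pi_\nu\Big[\sum_{s\ge t}L_s\Bigm|h\Big].\tag{1}$$
In particular, a strategy that only ever plays maximizers of $V^*_\nu(h\,\cdot)$ is optimal.

## 3 The Grain of Truth Problem

**Problem statement.** A game $\sigma$ and opponents $(\pi_j)_{j\ne i}$ present player $i$ with the *subjective environment*
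$$\sigma_i(h):=\sum_{\mathbf h:\,h^i=h}\ \prod_{s<t}\Big(\sigma(\mathbf e_s|\mathbf h_{<s}\mathbf a_s)\prod_{j\ne i}\pi_j(a^j_s|h^j_{<s})\Big).\tag{2}$$
Under the law $\sigma^{\pi_{1:n}}$ of joint play, player $i$ sees $h$ with probability $\pi_i(h)\sigma_i(h)$. As in [WHLT25], $\pi_i$ is an *$\varepsilon$-best response* at time $t$ if
$$V^*_{\sigma_i}(h^i_{<t})-V^{\pi_i}_{\sigma_i}(h^i_{<t})<\varepsilon.$$

The player does not know $\sigma_i$. They hold a list of environments $\mathcal M=(\nu_k)_{k\ge1}$, possibly with repetitions, and a *prior* $w_k>0$ with $\sum_kw_k=1$. The mixture is $\xi:=\sum_kw_k\nu_k$ and the posterior is $w(k|h):=w_k\nu_k(h)/\xi(h)$. An optimal strategy for $\xi$ is called *Bayes-optimal*. We need a list $\mathcal M$ that contains $\sigma_i$ even when the opponents derive their own strategies from $\mathcal M$.

**Definition 3 (Thompson sampling).** Fix an optimal strategy $\rho_k$ for each $\nu_k$, and times $1=t_1<t_2<\cdots$. Write $h_{(m)}:=h_{<t_m}$. At time $t_m$ the sampler draws $J_m\sim w(\cdot|h_{(m)})$ and follows $\rho_{J_m}$ throughout the *block* $t_m\le t<t_{m+1}$. A *Thompson sampling strategy* is one that has the sampler's conditional action probabilities at every history the sampler can produce.

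Except in Section 7, blocks last about one half-life of the discount:
$$\Gamma_{t_{m+1}}\le\tfrac12\Gamma_{t_m},\qquad\qquad \Gamma_t\ge\tfrac14\Gamma_{t_m}\quad\text{for }t_m\le t<t_{m+1}.\tag{3}$$
This is Algorithm 2 of [WHLT25] with its parameter $\varepsilon_t$ kept between $\frac14$ and $\frac12$. For an estimable discount the times can be chosen computably: let $t_{m+1}$ be the first $t>t_m$ at which an estimate of $\Gamma_t/\Gamma_{t_m}$, accurate to $\frac18$, is at most $\frac38$. If $\Gamma_t$ eventually vanishes, hard-code the times up to that point and resample at every step afterwards.

**History of the problem.** Fallenstein, Taylor and Christiano [FTC15] introduced reflective oracles, and with them the idea of settling the self-reference of all programs by one fixed point. They also derived oracles for certain finite query sets from Nash equilibria. Earlier, Miller [Mil04] had used a fixed point in the Hilbert cube to find a sequence of reals that cannot be computably diagonalized. Our table is a variant of these constructions. Its formulas resemble the expressible features of logical induction [GBC+16], which also uses Brouwer's theorem.

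Limit-computable reflective oracles and their combination with Thompson sampling are due to Leike, Taylor and Fallenstein [LTF16], and were developed further in [WHLT25]. Later work has added the reflective universal inductor of [MNW+25] and closure results for reflective predictors [Kus26]. Kim and Lee [KiL26] give model-free agents that reach $\varepsilon$-equilibrium for a tolerance $\varepsilon$ fixed in advance, again taking their grain of truth from a reflective oracle.

We can now state the result. Parts (b) and (c) are the strong grain of truth property of [WHLT25, Def. 4], in both its Bayesian and its Thompson sampling versions. Parts (a), (c) and (d) give their Theorem 5.

**Theorem 4 (grain of truth and convergence to equilibrium).** *There are uniformly limit-computable lists $\mathcal P$ of strategies, $\mathcal G$ of games and $\mathcal M$ of environments with the following properties.*

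*(a) Every computable strategy is in $\mathcal P$, and every computable game is in $\mathcal G$.*

*(b) If the game is in $\mathcal G$ and the opponents of player $i$ are in $\mathcal P$, then $\sigma_i\in\mathcal M$.*

*(c) For every estimable prior on $\mathcal M$ and every estimable discount, $\mathcal P$ contains a Bayes-optimal strategy and a Thompson sampling strategy satisfying (3).*

*(d) Let each player $i$ use such a Thompson sampling strategy $\pi_i\in\mathcal P$, for their own prior and discount. Then for all $\sigma\in\mathcal G$, all $i$ and all $\varepsilon>0$, the $\sigma^{\pi_{1:n}}$-probability that $\pi_i$ is an $\varepsilon$-best response at time $t$ tends to $1$ as $t\to\infty$.*

## 4 Consistent Tables

**Tables.** A *position* $u$ is either a history, with option set $A_u=\mathcal A$, or a joint history followed by a joint action, with option set $A_u=\mathcal E^n$. Number the ordinary deterministic programs $p=1,2,\dots$, and call a pair $c=(p,u)$ a *cell*. A *table* $x$ puts a distribution $x_c\in\Delta A_u$ in every cell. In any table, each program therefore names a strategy and a game, whether or not it halts:
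$$\pi_p(\cdot|h):=x_{(p,h)},\qquad\sigma_p(\cdot|\mathbf{ha}):=x_{(p,\mathbf{ha})}.$$

**Formulas.** A *formula* is a finite expression built from entries $x_c(a)$ and rational constants using $+,-,\times,\max,\min$. A family of real functions $F_z(x)$ of the table is *estimable* if an algorithm, given $z$ and $N$, prints a formula that is within $2^{-N}$ of $F_z$ on all tables. Estimable families are closed under the five operations, since every formula has a computable bound. They are also closed under uniform limits with a computable rate.

For example, if $w$ is an estimable prior and $F_{k,z}\in[0,1]$ is an estimable family, then $\sum_kw_kF_{k,z}$ is estimable. Indeed, its tail beyond $k=N$ is at most $1-\sum_{k\le N}w_k$.

**Definition 5 (consistent table).** Program $p$ *scores* the cell $c=(p,u)$ with functions $(F^a_c)_{a\in A_u}$ if, for every $N\ge0$, on input $(c,N)$ it prints formulas within $2^{-N}$ of these functions on all tables. A table $x$ is *consistent* if, at every scored cell, $x_c$ is supported on $\arg\max_aF^a_c(x)$.

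Programs only print formulas about the table and never read it. A program can try to diagonalize by taking $F^a_c=-x_c(a)$, but this just forces $x_c$ to be uniform.

The next lemma is the leftmost-path argument behind Kreisel's basis theorem [Kre53].

**Lemma 6 (solving inequalities in the limit).** *Let $g_1,g_2,\dots$ be a computable list of formulas. Suppose that every finite set of the inequalities $g_j\le0$ holds in some table. Then all of them hold in one limit-computable table.*

*Proof.* Insert the formulas $\pm(\sum_ax_c(a)-1)$ into the list, so that the entries may range freely over $[0,1]$. Code all entries by one bit sequence that interleaves their binary expansions. A finite bit string confines each entry to a closed interval, so interval arithmetic gives a rational lower bound for each $g_j$. Along any infinite sequence, these bounds are nondecreasing and converge to the value of $g_j$.

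Call a string of length $N$ *refuted* if the bound for one of $g_1,\dots,g_N$ is positive. This is decidable, and extensions of refuted strings are refuted. By hypothesis, some string of length $N$ is unrefuted. Let $\omega^N$ be the lexicographically first one.

The first $N$ bits of $\omega^{N+1}$ form an unrefuted string, so they do not precede $\omega^N$. Hence, for each fixed $b$, the first $b$ bits of $\omega^N$ are lexicographically nondecreasing in $N\ge b$, and so eventually constant. The limit sequence is thus limit-computable. It has no refuted prefix, so the table it codes satisfies every inequality. ∎

**Theorem 7 (a limit-computable consistent table).** *Some consistent table $x^*$ is limit-computable.*

*Proof.* For each cell $c=(p,u)$, run $p$ on $(c,0),(c,1),\dots$ in turn, for as long as it returns one formula per option. Let $f^a_{c,N}$ be the $N$th formula for option $a$, clipped for $N\ge1$ to the range $f^a_{c,N-1}\pm2^{2-N}$ by means of $\max$ and $\min$.

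Ignore cells with no output. For the others, let $F^a_c$ be the limit of the sequence $f^a_{c,N}$, or its last term if it is finite. Then $F^a_c$ is continuous and $|F^a_c-f^a_{c,N}|\le2^{2-N}$. At a scored cell the clipping changes no values, so $F^a_c$ is the score of Definition 5.

Dovetail these computations, and list the inequalities
$$x_c(a)\,\big(f^b_{c,N}(x)-f^a_{c,N}(x)\big)\le2^{3-N}\qquad(a,b\in A_u)\tag{4}$$
as they become available. Letting $N\to\infty$ shows that any table satisfying all of them is consistent. Conversely, the inequalities of cell $c$ hold whenever $x_c$ is supported on $\arg\max_aF^a_c(x)$. By Lemma 6 it suffices to arrange this for any finite set $C$ of cells.

Freeze the cells outside $C$ arbitrarily. For each $c\in C$, send $x_c$ to the point of $\Delta A_u$ nearest to $x_c+F_c(x)$. This is a continuous self-map of a finite product of simplices, so by Brouwer's theorem it has a fixed point $x$. The nearest-point condition says that $\langle F_c(x),\,y-x_c\rangle\le0$ for all $y\in\Delta A_u$. Hence $x_c$ is supported on the maximizers. ∎

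**Lemma 8 (closure).** *Let $u$ range over all positions of one of the two kinds.*

*(i) For every estimable family $F^a_{k,u}$, one can compute from $k$ a program $p$ such that each $x^*_{(p,u)}$ is supported on $\arg\max_aF^a_{k,u}(x^*)$.*

*(ii) For every estimable family $G^a_u\ge0$, there is a program $p$ such that $x^*_{(p,u)}(a)=G^a_u(x^*)/\sum_bG^b_u(x^*)$ whenever the denominator is positive.*

*Proof.* For (i), hard-code $k$ into the algorithm that estimates $F$.

For (ii), let $p$ score its input cell $c=(p,u)$ with
$$F^a_c:=G^a_u-x_c(a)\sum_bG^b_u.$$
These scores sum to zero over $a$. If they are not all zero at $x^*$, then some option $a$ has a negative score and is not a maximizer. But a negative score forces $x^*_c(a)>0$, contradicting consistency. ∎

## 5 A Grain of Truth for Multi-Player Games

Effectively enumerate, by $k=1,2,\dots$, all tuples consisting of a player $i$, a program naming a game, and $n-1$ programs naming opponents. In any table, let $\nu_k$ be the resulting environment (2). Then $\nu_k(h)$ is a formula, computable from $k$ and $h$. Evaluating at $x^*$, define
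$$\mathcal P:=(\pi_p)_p,\qquad\mathcal G:=(\sigma_p)_p,\qquad\mathcal M:=(\nu_k)_k.$$
These lists are uniformly limit-computable because $x^*$ is limit-computable.

Theorem 4(b) holds by construction. Theorem 4(a) is Lemma 8(ii), with $G$ the conditional probabilities of the given strategy or game. For Theorem 4(c), fix an estimable prior $w$ and an estimable discount.

**Theorem 9 (optimal strategies).** *There is a computable map $k\mapsto p(k)$ such that, at $x^*$, the strategy $\rho_k:=\pi_{p(k)}$ is optimal for $\nu_k$. The class $\mathcal P$ also contains an optimal strategy for $\xi$.*

*Proof.* Let $\nu$ be $\nu_k$ or $\xi$. It is an environment in every table, and $\nu(h)$ is an estimable family. By backward induction, for $h$ at time $t\le T$,
$$\sum_{e_t}\max_{a_{t+1}}\sum_{e_{t+1}}\cdots\max_{a_T}\sum_{e_T}\nu(ha_te_t\dots a_Te_T)\sum_{s=t}^T\gamma_sr_s$$
is within $\Gamma_{T+1}$ of $\Gamma_t\nu(h)V^*_\nu(ha_t)$ in every table. The latter family is therefore estimable, uniformly in $k$. Apply Lemma 8(i) to it. The resulting strategy only plays maximizers of $V^*_\nu(h\,\cdot)$, so it is optimal by (1). ∎

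**Theorem 10 (Thompson sampling is in the class).** *For any computable resampling times, $\mathcal P$ contains a Thompson sampling strategy for $w$.*

*Proof.* For $h$ at a time $t$ in block $m$, put
$$G^a_h:=\sum_kw_k\,\nu_k(h_{(m)})\,\rho_k(a|h)\prod_{s=t_m}^{t-1}\rho_k(a_s|h_{<s}).$$
Each factor $\rho_k(\cdot|\cdot)$ is a table entry at a computable location, so this family is estimable.

Given the percepts in $h$, the probability that the sampler plays the actions in $ha$ is a product with one factor per block. The last factor is $G^a_h(x^*)/\xi(h_{(m)})$, and the others do not depend on $a$. Hence the sampler's conditional probability of $a$ is proportional to $G^a_h(x^*)$, and Lemma 8(ii) applies. ∎

This proves Theorem 4(c).

**Known games.** The class also has a dominant element. Apply Lemma 8(ii) to $G^a_h=\sum_p2^{-p}\pi_p(h)\pi_p(a|h)$. By induction on the length of $h$, the resulting $\zeta\in\mathcal P$ satisfies $\zeta(h)=\sum_p2^{-p}\pi_p(h)$. In a known computable game, Theorem 9 supplies each player with an optimal reply in $\mathcal P$ to opponents who play $\zeta$. This gives the absolute continuity required in [KL93].

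## 6 Asymptotic Optimality in Unknown Games

This section concerns one agent and uses no computability. Fix any list of environments, any prior, and a Thompson sampler satisfying (3). We may assume that $\Gamma_t>0$ for all $t$, since otherwise all values are eventually zero.

Draw a true index $K\sim w$ and run the sampler in $\nu_K$. Let $\mathbb P$ and $\mathbb E$ refer to this experiment, and write $W_m(k):=w(k|h_{(m)})$. The joint probability of $K=k$, $h_{(m)}$ and $J_1,\dots,J_m$ is $w_k\nu_k(h_{(m)})$ times a factor that does not depend on $k$. Therefore
$$\mathbb P(K=k\mid h_{(m)},J_1,\dots,J_m)=W_m(k).\tag{5}$$
In particular, $W_m(k)$ is a martingale in $[0,1]$ with mean $w_k$. Its increments are orthogonal, so their second moments sum to at most $1$, and
$$\mathbb E\,|W_{m+1}(k)-W_m(k)|\to0.\tag{6}$$

**Lemma 11 (surviving hypotheses agree).** *Let $D^{lk}_m:=\big|V^{\rho_l}_{\nu_l}(h_{(m)})-V^{\rho_l}_{\nu_k}(h_{(m)})\big|$. For all $k$ and $l$,*
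$$\mathbb E\big[W_m(k)\,W_m(l)\,D^{lk}_m\big]\to0.$$

*Proof.* Abbreviate $D_m:=D^{lk}_m$ and
$$U_m:=W_m(k)W_m(l),\qquad\eta_m:=|W_{m+1}(k)-W_m(k)|+|W_{m+1}(l)-W_m(l)|.$$
Fix a history $h_{(m)}$ of positive probability with $U_m>0$. Let $\mathbb E'$ denote expectation conditional on this history and on $J_m=l$. For $j\in\{k,l\}$, put
$$f_j:=\frac1{\Gamma_{t_m}}\Big(\sum_{s=t_m}^{t_{m+1}-1}\gamma_sr_s+\Gamma_{t_{m+1}}V^{\rho_l}_{\nu_j}(h_{(m+1)})\Big)\in[0,1].$$
The Bellman equation says $V^{\rho_l}_{\nu_j}(h_{(m)})=\mathbb E'[f_j\mid K=j]$. Since $f_j$ is a function of $h_{(m+1)}$, equation (5) at $m$ and at $m+1$ gives
$$W_m(j)\,V^{\rho_l}_{\nu_j}(h_{(m)})=\mathbb E'\big[\mathbf 1_{K=j}\,f_j\big]=\mathbb E'\big[W_{m+1}(j)\,f_j\big].$$
Consequently
$$W_m(j)\,\big|V^{\rho_l}_{\nu_j}(h_{(m)})-\mathbb E'f_j\big|\le\mathbb E'|W_{m+1}(j)-W_m(j)|.$$
Also $U_m\le W_m(j)$, and $|f_l-f_k|\le\frac12D_{m+1}$ by (3). The triangle inequality now yields
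$$U_mD_m\le\mathbb E'\big[\tfrac12U_mD_{m+1}+\eta_m\big].\tag{7}$$

For $d>0$, put $Z_m(d):=U_m\max(D_m-d,0)$. Subtract $U_md/2$ from both sides of (7) and use $|U_{m+1}-U_m|\le\eta_m$ to get
$$Z_m(d/2)\le\mathbb E'\big[Z_{m+1}(d)+2\eta_m\big].$$
Multiply this by the inequality $Z_m(d/2)\le W_m(l)=\mathbb P(J_m=l\mid h_{(m)})$ and average over $h_{(m)}$. Histories with $U_m=0$ contribute nothing on the left, so
$$\mathbb E\big[Z_m(d/2)^2\big]\le\mathbb E\,Z_{m+1}(d)+2\,\mathbb E\,\eta_m.$$
By (6) and Cauchy–Schwarz, $\mathbb E Z_m(d)\to0$ therefore implies $\mathbb E Z_m(d/2)\to0$. As $Z_m(1)=0$, induction gives $\mathbb EZ_m(d)\to0$ for $d=1,\frac12,\frac14,\dots$. The lemma follows because $U_mD_m\le d+Z_m(d)$. ∎

**Theorem 12 (asymptotic optimality in mean).** *Every Thompson sampling strategy $\pi$ satisfying (3) has*
$$\mathbb E^\pi_\mu\big[V^*_\mu(h_{<t})-V^\pi_\mu(h_{<t})\big]\to0\qquad\text{for every }\mu=\nu_k.$$

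*Proof.* We first compare two optimal strategies, as in [LLOH16]. At $h_{(m)}$,
$$V^*_{\nu_k}=V^{\rho_k}_{\nu_k}\le V^{\rho_k}_{\nu_l}+D^{kl}_m\le V^{\rho_l}_{\nu_l}+D^{kl}_m\le V^{\rho_l}_{\nu_k}+D^{kl}_m+D^{lk}_m.$$
Let $b_m:=\mathbb E\big[V^*_\mu(h_{(m)})-V^{\rho_{J_m}}_\mu(h_{(m)})\bigm|K=k\big]$ be the expected shortfall of the sampled strategy. By (5),
$$0\le w_kb_m\le\sum_l\mathbb E\big[W_m(k)W_m(l)\,(D^{kl}_m+D^{lk}_m)\big].$$
The $l$th term tends to zero by Lemma 11, and it is at most $2\,\mathbb EW_m(l)=2w_l$. Hence $b_m\to0$ by dominated convergence.

The sampler follows $\rho_{J_m}$ during block $m$, and losses are nonnegative. So (1), applied to $\rho_{J_m}$, bounds the sampler's expected total loss in $\mu$ during that block by $\Gamma_{t_m}b_m$. Now let $t$ lie in block $m$. Applying (1) to $\pi$, and then both parts of (3), gives
$$\mathbb E^\pi_\mu\big[V^*_\mu(h_{<t})-V^\pi_\mu(h_{<t})\big]=\frac1{\Gamma_t}\sum_{s\ge t}\mathbb E^\pi_\mu L_s\le\frac1{\Gamma_t}\sum_{m'\ge m}\Gamma_{t_{m'}}b_{m'}\le8\sup_{m'\ge m}b_{m'}.$$
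The right side tends to zero. ∎

*Proof of Theorem 4(d).* All players' strategies are in $\mathcal P$, so $\sigma_i\in\mathcal M$ by part (b). Under $\sigma^{\pi_{1:n}}$, the history of player $i$ has the law of $\pi_i$ acting in $\sigma_i$. Apply Theorem 12 with $\mu=\sigma_i$, and then Markov's inequality. ∎

## 7 An Impossibility Result for Long Blocks

The samplers of [LLOH16, LTF16, WHLT25] keep each sample until the remaining discount mass has shrunk by a factor $\varepsilon_t$, where $\varepsilon_t\to0$. Under geometric discounting, their block lengths tend to infinity. Theorem 4 of [LLOH16] asserts that such a sampler is asymptotically optimal in mean in every countable class. The following example contradicts that assertion.

**Theorem 13 (long blocks can fail).** *Let $\gamma_t=2^{-t}$ and $t_{m+1}-t_m\to\infty$. There are two environments $\mu,\nu$ such that Thompson sampling with the uniform prior has $\mathbb E^\pi_\mu[V^*_\mu(h_{<t})-V^\pi_\mu(h_{<t})]\ge\frac1{12}$ for infinitely many $t$.*

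*Proof.* Let $\delta_m:=2^{1-(t_{m+1}-t_m)}$, the weight of the last step of block $m$ relative to its first. Choose an infinite set $S$ of blocks with $\sum_{m\in S}\delta_m\le\frac18$. The actions are $\alpha$ and $\beta$, and the percepts are just the rewards. Every reward is $\frac12$, with two exceptions in each block $m\in S$:

- If the first action is $\alpha$, the first reward is Bernoulli, with mean $\frac12+\delta_m$ in $\mu$ and $\frac12-\delta_m$ in $\nu$.
- If the first and last actions are both $\beta$, the last reward is $1$ in $\mu$ and $0$ in $\nu$.

Blocks do not interact. In units of $\gamma_{t_m}$, opening with $\alpha$ gains $\delta_m$ in $\mu$, while $(\beta,\beta)$ gains only $\delta_m/2$. In $\nu$ both choices lose. So in each block of $S$, an optimal strategy for $\mu$ opens with $\alpha$, and one for $\nu$ plays $(\beta,\alpha)$.

The sampler therefore never plays $(\beta,\beta)$ in these blocks, and on all its histories
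$$\frac{\nu(h)}{\mu(h)}\ge\prod_{m\in S}\frac{1-2\delta_m}{1+2\delta_m}\ge1-4\sum_{m\in S}\delta_m\ge\frac12.$$
Thus it draws $\nu$ with probability at least $\frac13$ in every block. When it does so in a block of $S$, it suffers the loss $L_t=\gamma_t/2=\Gamma_t/4$ in $\mu$ at the last step $t$. Now apply (1). ∎

The proof in [LLOH16] bounds the probability of following a given hypothesis's optimal strategy from below by posterior weights. This bound can fail after conditioning on a history inside a block, because the actions already played may reveal the sample.

The example does not contradict the main theorem of [WHLT25], which leaves the resampling times free. Nor does it decide whether $\varepsilon_t\to0$ works for their particular class. With the times (3), Theorem 12 supplies the missing step for that class as well. Resampling at every step was studied earlier by Ortega and Braun [OB10], for finite classes under additional assumptions.

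## 8 Conclusion

The main theorem of [WHLT25] rests on two separate facts. Mutual consistency of beliefs and strategies is a computable system of inequalities whose finite parts are solvable. A posterior that has stopped moving is concentrated on hypotheses that agree about each other's optimal strategies. Neither fact needs machines that query their own behavior.

**Future work.** We have not compared $\mathcal P$ with the reflective-oracle computable strategies, nor treated the further results of [WHLT25] on unnormalized weights and self-prediction. We also leave open whether Thompson sampling with long blocks converges at all times in classes as rich as $\mathcal M$.
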